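\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The local exterior square $L$-function]{Supercuspidal support and the local exterior square $L$-function for $GL_m$}
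\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $\pi$ an irreducible admissible representation of $GL_m(F)$. Jo proved that the exterior square $L$-function of $\pi$ defined by the Jacquet--Shalika integrals equals the Artin exterior square $L$-function of its Langlands parameter. We give a short proof. One recursion on mirabolic subgroups, valid for even and odd $m$, yields rationality, the functional equation and the possible poles. We then compute the $L$-function only for products of supercuspidal representations in general position, where every pole is simple, and reach all representations by an elementary deformation of Laurent series.
\end{abstract}

\maketitle

\section{Introduction}

In 1990 Jacquet and Shalika \cite{JS} introduced a family of integrals for the exterior square $L$-function of $GL_m$. Over a non-archimedean local field $F$ of characteristic zero these integrals span a fractional ideal, whose normalized generator is a local factor $L(s,\pi,\wedge^2)$. Cogdell and Piatetski-Shapiro \cite{CP94} proposed to compute this factor by Bernstein--Zelevinsky derivatives and deformation, as they did for Rankin--Selberg convolutions in \cite{CP17}. Matringe applied their method to the Asai and Bump--Friedberg factors \cite{Ma09,Ma15}, and Jo \cite{Jo18} carried it out for the exterior square. See \cite{Jo20a,Jo20b} for the published accounts and \cite{Jo23} for odd characteristic.

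The local functional equation is due to Matringe \cite{Ma14} for even $m$ and to Cogdell and Matringe \cite{CM} for odd $m$. Recent work concerns the $\varepsilon$-factor. Jiang, Liu, Sun and Tian \cite{JLST} identify it over archimedean fields, and over $p$-adic fields when the supercuspidal support consists of characters. Raghunathan \cite{Ra} treats all generic $p$-adic representations by a global method, taking the equality of $L$-functions as known.

The purpose of this paper is to give a simpler proof of the main results of \cite{Jo18}, which we now recall. Write $\nu=|\det|$ and $\times$ for normalized parabolic induction, and let $q$ be the order of the residue field.

\medskip\noindent\textbf{Cuspidal case.}
Let $\rho$ be an irreducible supercuspidal representation of $GL_r(F)$. For odd $r$ we have $L(s,\rho,\wedge^2)=1$. For even $r$ the poles are simple, and they are the points $s_0$ for which $\rho\nu^{s_0/2}$ has a Shalika functional.

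\medskip\noindent\textbf{Discrete series case.}
Put $L(s,\rho,\Sym^2)=L(s,\rho\times\rho)/L(s,\rho,\wedge^2)$, where the numerator is the Rankin--Selberg factor. If $\Delta$ is the irreducible quotient of $\rho\nu^{(1-\ell)/2}\times\dots\times\rho\nu^{(\ell-1)/2}$, then
\[
L(s,\Delta,\wedge^2)=\prod_{\substack{0\le k<\ell\\ \ell-k\text{ odd}}}L(s+k,\rho,\wedge^2)\prod_{\substack{0\le k<\ell\\ \ell-k\text{ even}}}L(s+k,\rho,\Sym^2).
\]

\medskip\noindent\textbf{General case.}
An irreducible admissible $\pi$ is the unique irreducible quotient of some $\Delta_1\nu^{u_1}\times\dots\times\Delta_t\nu^{u_t}$, with $\Delta_i$ square integrable and $u_1\ge\dots\ge u_t$. By definition $L(s,\pi,\wedge^2)$ is the $L$-function of this induced representation, which is $\pi$ itself when $\pi$ is generic. One has
\[
L(s,\pi,\wedge^2)=\prod_{i}L(s+2u_i,\Delta_i,\wedge^2)\prod_{i<j}L(s+u_i+u_j,\Delta_i\times\Delta_j).
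\]

\medskip
The last two formulas will be deduced from the main theorem, which compares $L(s,\pi,\wedge^2)$ with the Artin factor given by the local Langlands correspondence \cite{HT,He00}.

\begin{theorem*}[Jo]
Let $\pi$ be an irreducible admissible representation of $GL_m(F)$ with Langlands parameter $\phi$. Then
\[
L(s,\pi,\wedge^2)=L(s,\wedge^2\phi).
\]
\end{theorem*}

The proof given here differs from Jo's in three ways.

First, we write the Jacquet--Shalika integral, for either parity of $m$, as an integral over a subgroup $H_{m+1}$ of the mirabolic group $P_{m+1}$. The group $H_j$ acts transitively on a set of row vectors, and a stabilizer projects onto $H_{j-1}$. Induction on $j$ then controls both the integrals and all linear forms with the same equivariance. This replaces the torus asymptotics, the separate even and odd computations, and the passage to mirabolic linear periods. It also proves the functional equation.

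Second, we begin by deforming the supercuspidal support instead of the square integrable data. In general position the possible poles are then simple and lie on separate vertical lines, so we only have to compare two sets of poles. We need no exceptional $L$-functions, no factorization formula and no separate study of the discrete series.

Third, we treat the integrals in a family as Laurent series in $q^{-s}$ with polynomial coefficients, a point of view also used by Moss \cite{Mo}. The fact that countably many hypersurfaces have measure zero then does the work of Bernstein's continuation principle and Hartogs' theorem.

Several ideas are kept from earlier work. The chain of fractional ideals, the link between poles and Shalika functionals on derivatives, and the use of deformation come from \cite{CP94,CP17,Jo18}. The two half-plane arguments in Section~\ref{s:def} are those of Jacquet, Piatetski-Shapiro and Shalika \cite[\S\S8--9]{JPSS}. Apart from the standard facts recalled in \S\ref{ss:der} and \S\ref{ss:par}, we quote two theorems. One is that an irreducible representation with a Shalika functional is self-dual \cite{JR}. The other is the main theorem for supercuspidal $\pi$ \cite{KR,He10}. Both are also quoted in \cite{Jo18}, the second for all discrete series. We use no result of \cite{CP94,Jo18,Jo20a,Jo20b,Jo23}.

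Section~\ref{s:int} sets up the recursion. Section~\ref{s:poles} derives from it the functional equation and the relation between poles and Shalika functionals. Section~\ref{s:gen} treats products of supercuspidal representations in general position, and Section~\ref{s:def} completes the proof.

\section{Derivatives and Jacquet--Shalika Integrals}\label{s:int}

Let $\mathcal O$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Put $R=\C[q^{\pm s}]$, and write $\sim$ for equality up to a unit of $R$. Let $G_j=GL_j(F)$, embedded in the upper left corner of $G_{j+1}$. Let $N_j$ be the upper triangular unipotent subgroup and $P_j=G_{j-1}\ltimes U_j$ the mirabolic subgroup. Elements of $F^j$ are rows, $e_j=(0,\dots,0,1)\in F^j$, and elements of $U_j$ are identified with columns of length $j-1$. The space of Schwartz--Bruhat functions on $F^j$ is $\cS(F^j)$.

A nontrivial character $\psi$ of $F$ defines the character $\psi(\sum n_{i,i+1})$ of $N_j$. All statements are proved for every $\psi$, so we may apply them to $\psi^{-1}$ as well.

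\subsection{Derivatives and Whittaker functions}\label{ss:der}

Let $j\ge2$. The group $P_j$ acts on the right on $F^{j-1}$ through its quotient $G_{j-1}$. Let $\xi(p)$ be the image of $e_{j-1}$ under $p$. Then $\xi$ identifies $P_{j-1}U_j\backslash P_j$ with $F^{j-1}\setminus\{0\}$, and $\psi(pup^{-1})=\psi(\xi(p)u)$ for $u\in U_j$.

For a smooth representation $\tau$ of $P_j$, the normalized coinvariants
\[
\Phi^-\tau=\nu^{-1/2}\tau_{U_j,\psi},\qquad \Psi^-\tau=\nu^{-1/2}\tau_{U_j}
\]
are representations of $P_{j-1}$ and $G_{j-1}$. Write $v\mapsto\bar v$ for the projection $\tau\to\Phi^-\tau$, and $\tau^0$ for the kernel of $\tau\to\Psi^-\tau$. By \cite[\S3.2]{BZ77}, sending $v$ to the function $p\mapsto\overline{pv}$ gives an isomorphism
\begin{equation}\label{e:BZ}
\tau^0\simeq\ind_{P_{j-1}U_j}^{P_j}(\nu^{1/2}\Phi^-\tau\otimes\psi),
\end{equation}
where $\ind$ is unnormalized compact induction. Thus the elements of $\tau^0$ are compactly supported sections over $F^{j-1}\setminus\{0\}$, on which $u\in U_j$ acts as multiplication by $\psi(\xi u)$. The derivatives of a representation $\pi$ of $G_m$ are $\pi^{(0)}=\pi$ and $\pi^{(k)}=\Psi^-(\Phi^-)^{k-1}(\pi|_{P_m})$.

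Supercuspidal and quasi-square-integrable representations are understood to be irreducible. Each quasi-square-integrable $\Delta$ is the unique irreducible quotient $[\rho,\dots,\rho\nu^{\ell-1}]$ of some $\rho\times\dots\times\rho\nu^{\ell-1}$ with $\rho$ supercuspidal \cite[\S9]{Ze}. Its \emph{exponent} is the real number $x$ for which $\Delta\nu^{-x}$ is unitary.

By a representation \emph{of Whittaker type} we mean a product $\pi=\Delta_1\times\dots\times\Delta_t$ of quasi-square-integrable representations, induced from an upper triangular parabolic subgroup. It is \emph{of Langlands type} if the exponents are non-increasing. Such a $\pi$ has a unique Whittaker functional up to scalars \cite{Ro}, hence a space $\cW(\pi,\psi)$ of Whittaker functions $W_v$, on which $G_m$ acts by right translation. The twist of $\pi$ by $g\mapsto{}^tg^{-1}$ is $\pi^\iota\simeq\widetilde\Delta_t\times\dots\times\widetilde\Delta_1$.

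We recall three standard results.

\begin{theorem}[Bernstein and Zelevinsky {\cite[\S4]{BZ77}, \cite[\S\S1, 9]{Ze}}]\label{t:BZ}
The derivative $(\Delta_1\times\dots\times\Delta_t)^{(k)}$ has a filtration with quotients $\Delta_1^{(k_1)}\times\dots\times\Delta_t^{(k_t)}$, where $\sum k_i=k$. If $\rho$ is a supercuspidal representation of $G_r$, the nonzero derivatives of $\Delta=[\rho,\dots,\rho\nu^{\ell-1}]$ are $\Delta^{(ar)}=[\rho\nu^a,\dots,\rho\nu^{\ell-1}]$ for $0\le a\le\ell$, the last being the trivial representation of $G_0$.

A product of supercuspidal representations $\rho_i$ with $\rho_i\not\simeq\rho_j\nu$ for all $i,j$ is irreducible. It is independent of the order of the factors and determines them up to order.
\end{theorem}

\begin{proposition}[Jacquet, Piatetski-Shapiro and Shalika {\cite[Proposition 9.1]{JPSS}}]\label{p:JPSS}
Let $\pi'$ and $\pi''$ be representations of Whittaker type of $G_{m-l}$ and $G_l$, with $0<l<m$. For $W''\in\cW(\pi'',\psi)$ and $f\in\cS(F^l)$ there is $W\in\cW(\pi'\times\pi'',\psi)$ such that
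\[
W(g)=\nu(g)^{(m-l)/2}\,W''(g)f(e_lg)\qquad(g\in G_l).
\]
\end{proposition}

For $u\in\C^t$ put $\pi_u=\Delta_1\nu^{u_1}\times\dots\times\Delta_t\nu^{u_t}$, and let $A=\C[q^{\pm u_1},\dots,q^{\pm u_t}]$. A \emph{polynomial family} consists of functions $W_u\in\cW(\pi_u,\psi)$, all fixed by one compact open subgroup, such that $u\mapsto W_u(g)$ lies in $A$ for each $g$. Jacquet's integral, applied to sections whose restriction to $GL_m(\mathcal O)$ is independent of $u$, gives the following.

\begin{proposition}[Casselman and Shalika {\cite[\S2]{CS}; see \cite[\S3.1]{CP17}}]\label{p:fam}
For every $u_0$, every element of $\cW(\pi_{u_0},\psi)$ belongs to a polynomial family.
\end{proposition}

\subsection{The exterior square integrals}

Let $\pi$ be a representation of Whittaker type of $G_m$, and put $n=\lfloor m/2\rfloor$. Let $\mathcal M_n$ be the space of $n\times n$ matrices and $\mathcal N_n$ the subspace of upper triangular ones. Let $\sigma\in G_{2n}$ be the matrix of the permutation $i\mapsto2i-1$, $n+i\mapsto2i$, where $1\le i\le n$. In $G_{2n}$ and $G_{2n+1}$ put
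\begin{gather*}
\bd(g)=\begin{pmatrix}g&\\&g\end{pmatrix},\qquad
\bn(X)=\begin{pmatrix}I_n&X\\&I_n\end{pmatrix},\qquad
w'=\begin{pmatrix}&I_n\\I_n&\end{pmatrix},\\
\br(x)=\begin{pmatrix}I_n&&\\&I_n&\\&x&1\end{pmatrix},\qquad
\bc(b)=\begin{pmatrix}I_n&&b\\&I_n&\\&&1\end{pmatrix}.
\end{gather*}
Let $W\in\cW(\pi,\psi)$ and $\Phi\in\cS(F^n)$. For $m=2n$ the Jacquet--Shalika integral is
\[
J(s,W,\Phi)=\int_{N_n\backslash G_n}\int_{\mathcal N_n\backslash\mathcal M_n}W(\sigma\bn(X)\bd(g))\psi(-\Tr X)\Phi(e_ng)|\det g|^s\,dX\,dg.
\]
For $m=2n+1$ it is the integral $J(s,W)$ obtained by replacing $\Phi(e_ng)|\det g|^s$ with $|\det g|^{s-1}$. In this case we follow \cite{CM} and also put
\[
J(s,W,\Phi)=\int_{F^n}J(s,\br(x)W)\Phi(x)\,dx.
\]
By smoothness these have the same span as the $J(s,W)$.

\begin{definition*}
Let $\cJ(\pi)$ be the $R$-span of the integrals $J(s,W,\Phi)$. Then $L(s,\pi,\wedge^2)$ is the generator of $\cJ(\pi)$ of the form $P(q^{-s})^{-1}$, where $P$ is a polynomial with $P(0)=1$.
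\end{definition*}

Convergence for large $\re s$ and the existence of this generator are reproved in \S\ref{ss:chain}. Directly from the definition, $L(s,\pi\nu^a,\wedge^2)=L(s+2a,\pi,\wedge^2)$.

\subsection{Shalika subgroups of the mirabolic group}

Let $F[\epsilon]$ be the ring of dual numbers, so $\epsilon^2=0$. Embed $S_{2k}=GL_k(F[\epsilon])$ in $G_{2k}$ by replacing each entry $a+\epsilon b$ with the block $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$. For $k=n$ we have $(1+\epsilon X)g=\sigma\bn(X)\bd(g)\sigma^{-1}$, so this is a conjugate of the usual Shalika subgroup. Put $\Theta((1+\epsilon X)g)=\psi(\Tr X)$. A \emph{Shalika functional} on a representation $\beta$ of $G_{2k}$ is a nonzero element of $\Hom_{S_{2k}}(\beta,\Theta)$. Conjugation by $\diag(a,1,\dots,a,1)$ shows that its existence does not depend on $\psi$.

Let $C_k$ be the space of columns of length $2k$ supported in the odd positions. Its annihilator $Y_k$ consists of the rows supported in the even positions, and we identify $Y_k$ with $F^k$. Both spaces are stable under $S_{2k}$. The element $h=g+\epsilon B$ acts on $Y_k$ through $g$, and $\nu(h)=|\det g|^2$. Define subgroups $H_j\subset P_j$ by
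\[
H_{2k}=S_{2k}\cap P_{2k},\qquad H_{2k+1}=S_{2k}\ltimes C_k,
\]
where $C_k\subset U_{2k+1}$. Extend $\Theta$ trivially on $C_k$. For $j\ge2$ put $H_j'=H_j\cap P_{j-1}U_j$ and
\[
O_j=\{\xi\in F^{j-1}\setminus\{0\}:\ \psi(\xi u)=\Theta(u)\text{ for all }u\in H_j\cap U_j\}.
\]

\begin{lemma}\label{l:orbit}
We have $O_{2k+1}=Y_k\setminus\{0\}$ and $O_{2k+2}=Y_k\times\{1\}$. Moreover:
\begin{enumerate}
\item[(i)] The map $\xi$ identifies $H_j'\backslash H_j$ with $O_j$. An element $h\in H_j$ multiplies the additive Haar measure $d\xi$ on $O_j$ by $\nu(h)^{1/2}$.
\item[(ii)] Write elements of $H_j'$ as $up$, with $u\in U_j$ and $p\in P_{j-1}$. Then $up\mapsto p$ maps $H_j'$ onto $H_{j-1}$, and $\Theta(up)=\psi(u)\Theta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=2k+1$ we have $H_j\cap U_j=C_k$ and $H_j'=H_{2k}\ltimes C_k$, and $\psi$ is trivial on $C_k$. The assertions follow from the action on $Y_k$ described above.

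For $j=2k+2$ the elements of $H_j$, written as matrices over $F[\epsilon]$, are
\begin{equation}\label{e:h}
h=\begin{pmatrix}h_1&b+\epsilon c\\ \epsilon x&1+\epsilon a\end{pmatrix},\qquad h_1=g_1+\epsilon B_1\in S_{2k},
\end{equation}
with columns $b,c$, a row $x$ and a scalar $a$. The subgroup $H_j\cap U_j$ is given by $h_1=1$, $b=0$, $x=0$. Its elements are the columns with $(c,a)$ in the odd positions and zero elsewhere, and $\Theta=\psi(a)$ on it. This gives $O_j$. The element $h$ sends $(y,1)$ to $(yg_1+x,1)$, and $\nu(h)=|\det g_1|^2$, which proves (i). The subgroup $H_j'$ is given by $x=0$. There $p=\left(\begin{smallmatrix}h_1&b\\0&1\end{smallmatrix}\right)$, with $b$ viewed in $C_k$, while $\psi(u)=\psi(a)$ and $\Theta(h)=\Theta(h_1)\psi(a)$. This proves (ii).
\end{proof}

\subsection{A recursion for the integrals}

Put $\cX_j=(H_j\cap N_j)\backslash H_j$, so that $\cX_1$ is a point. Lemma~\ref{l:orbit}(ii) identifies $(H_j\cap N_j)\backslash H_j'$ with $\cX_{j-1}$, and shows by induction that $\Theta=\psi$ on $H_j\cap N_j$. By Lemma~\ref{l:orbit}(i), the formula
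\begin{equation}\label{e:measure}
\int_{\cX_j}\varphi(h)\,dh=\int_{O_j}\int_{\cX_{j-1}}\varphi(h'h)\,\nu(h'h)^{-1/2}\,dh'\,d\xi(h)
\end{equation}
defines inductively a right $H_j$-invariant measure on $\cX_j$.

A \emph{Whittaker function on $P_j$} is a left $(N_j,\psi)$-equivariant function fixed on the right by a compact open subgroup. For such a function $W$ put
\[
Z_j(s,W)=\int_{\cX_j}W(h)\chi_s(h)^{-1}\,dh,\qquad\chi_s=\Theta\nu^{(1-s)/2}.
\]
We read this as a formal series, whose term in $q^{-ds}$ is the integral over the set $\nu(h)=q^{-2d}$. The next lemma shows that this makes sense.

\begin{lemma}\label{l:support}
Let $K\subset P_j$ be a compact open subgroup and let $c>0$. The points $h\in\cX_j$ with $\nu(h)\ge c$ at which some $K$-fixed Whittaker function is nonzero lie in a compact set.

Consequently $Z_j(s,W)\in\C((q^{-s}))$. Each coefficient is a finite linear combination of values of $W$, and the combination is the same for all $K$-fixed $W$.
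\end{lemma}

\begin{proof}
We use induction on $j$. All bounds will depend only on $K$ and $c$. Suppose $W(h)\ne0$. Then $\psi(\xi(h)u)=1$ for $u\in K\cap U_j$, so $\xi(h)$ is bounded. By Lemma~\ref{l:orbit} we can write
\[
h=up\,z\kappa,\qquad up\in H_j',\quad z=\diag(aI_{j-1},1),
\]
with $|a|$ bounded above and $\kappa$ in a fixed compact subset of $H_j$. Indeed, take $a=1$ if $j$ is even, and $\kappa\in GL_k(\mathcal O)$ if $j=2k+1$.

Since $z$ commutes with $P_{j-1}$, the function $W(\,\cdot\,z\kappa)$ on $P_{j-1}$ is fixed by the compact open subgroup $P_{j-1}\cap\bigcap_\kappa\kappa K\kappa^{-1}$. It is nonzero at $p$, so $\nu(p)$ is bounded above by induction. The inequality $\nu(h)\ge c$ now bounds both $|a|$ and $\nu(p)$ from below. Hence $z$ stays in a compact set, and by induction again $p$ stays in a compact subset of $\cX_{j-1}$.
\end{proof}

We now attach to $\pi$ a representation $\tau_j=\tau_j(\pi)$ of $P_j$ for each $1\le j\le m+1$. Let $\tau_{m+1}$ be the space $\pi\otimes\cS(F^m)$ with the action
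\[
\begin{pmatrix}g&u\\&1\end{pmatrix}(v\otimes f)=\nu(g)^{1/2}\,gv\otimes\bigl[\xi\mapsto\psi(\xi u)f(\xi g)\bigr],
\]
and put $\tau_{j-1}=\Phi^-\tau_j$. Evaluating $f$ at $e_m$ and at $0$ gives $\tau_m=\pi|_{P_m}$ and $\Psi^-\tau_{m+1}=\pi$. Therefore
\begin{equation}\label{e:quot}
\tau_j/\tau_j^0=\nu^{1/2}\pi^{(m+1-j)}\qquad(2\le j\le m+1).
\end{equation}
The Whittaker functional identifies $\tau_1$ with $\C$. For $v\in\tau_j$ and $p\in P_j$, let $W_v(p)$ be the image of $pv$ in $\tau_1$, and write $Z_j(s,v)=Z_j(s,W_v)$. Invariance of the measure gives $Z_j(s,hv)=\chi_s(h)Z_j(s,v)$ for $h\in H_j$. Since $W_{\bar v}=\nu^{-1/2}W_v|_{P_{j-1}}$, formula \eqref{e:measure} gives, coefficient by coefficient,
\begin{equation}\label{e:rec}
Z_j(s,v)=\int_{O_j}Z_{j-1}(s,\overline{hv})\,\chi_s(h)^{-1}\nu(h)^{-1/2}\,d\xi(h).
\end{equation}

The top integral is the Jacquet--Shalika integral. For $f\in\cS(F^m)$ and $x\in Y_n=F^n$, put $\Phi_f(x)=f(x)$ if $m$ is even and $\Phi_f(x)=f(x,1)$ if $m$ is odd. Every element of $\cS(F^n)$ has this form. With suitably normalized measures,
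\begin{equation}\label{e:top}
Z_{m+1}(s,\sigma v\otimes f)=J(s,W_v,\Phi_f)\qquad(v\in\pi).
\end{equation}
To see this, note that $\cX_{2n+1}=(S_{2n}\cap N_{2n})\backslash S_{2n}$, whose invariant measure is the measure $dX\,dg$ in the definition of $J$. For even $m$ this gives \eqref{e:top} at once. For odd $m$ it gives $Z_m(s,\sigma v)=J(s,W_v)$, and \eqref{e:top} follows from \eqref{e:rec} with the representatives $h=\sigma\br(x)\sigma^{-1}$.

\section{Shalika Functionals and Poles}\label{s:poles}

\subsection{A chain of fractional ideals}\label{ss:chain}

Let $\cJ_j\subset\C((q^{-s}))$ be the $R$-span of the series $Z_j(s,v)$ with $v\in\tau_j(\pi)$. Thus $\cJ_1=R$ and $\cJ_{m+1}=\cJ(\pi)$. Up to indexing, these are the ideals studied in \cite[\S\S4--5]{Jo18}.

\begin{lemma}\label{l:descent}
Let $2\le j\le m+1$.
\begin{enumerate}
\item[(i)] The series $Z_j(s,v)$ with $v\in\tau_j^0$ span $\cJ_{j-1}$ over $R$.
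\item[(ii)] For every $s\in\C$ we have $\Hom_{H_j}(\tau_j^0,\chi_s)\simeq\Hom_{H_{j-1}}(\tau_{j-1},\chi_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\tau_j^0$ as a space of sections by \eqref{e:BZ}, and note that $O_j$ is closed in $F^{j-1}\setminus\{0\}$.

(i) For $v\in\tau_j^0$ the integrand in \eqref{e:rec} is locally constant and compactly supported. So the integral is a finite sum and lies in $\cJ_{j-1}$. Conversely, given $w\in\tau_{j-1}$, choose a section $v$ with $\bar v=w$ and cut it off outside a small neighborhood of $e_{j-1}$. Then \eqref{e:rec} is a positive multiple of $Z_{j-1}(s,w)$.

(ii) By the definition of $O_j$, a section vanishing on $O_j$ is a finite sum of sections, on each of which some $u\in H_j\cap U_j$ acts by a scalar different from $\Theta(u)$. Every equivariant form kills such a section. So we may replace $\tau_j^0$ by the space of restrictions to $O_j$, which is $\ind_{H_j'}^{H_j}(\nu^{1/2}\tau_{j-1}\otimes\psi)$.

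By Lemma~\ref{l:orbit}(i), integration against $\nu^{-1/2}d\xi$ is an invariant form on $\ind_{H_j'}^{H_j}\nu^{1/2}$. Hence the modulus factor in Frobenius reciprocity for compact induction \cite[Proposition 2.29]{BZ76} is $\nu^{1/2}$, and our space of forms is
\[
\Hom_{H_j'}(\nu^{1/2}\tau_{j-1}\otimes\psi,\ \nu^{1/2}\chi_s).
\]
By Lemma~\ref{l:orbit}(ii) this equals $\Hom_{H_{j-1}}(\tau_{j-1},\chi_s)$.
\end{proof}

\begin{definition*}
An \emph{even piece} of $\pi=\Delta_1\times\dots\times\Delta_t$ is a nonzero product $\beta=\Delta_1^{(k_1)}\times\dots\times\Delta_t^{(k_t)}$ which is a representation of $G_{2k}$ for some $k=k(\beta)\ge1$. Let $\omega_\beta$ be its central character, and put
\[
E(s,\pi)=\prod_\beta\bigl(1-\omega_\beta(\varpi)q^{-k(\beta)s}\bigr),
\]
with one factor for each tuple $(k_1,\dots,k_t)$ that gives an even piece.
\end{definition*}

\begin{proposition}\label{p:main}
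Let $\pi$ be a representation of Whittaker type of $G_m$.
\begin{enumerate}
\item[(i)] $R\subset\cJ(\pi)\subset E(s,\pi)^{-1}R$.
\item[(ii)] If $E(s_0,\pi)\ne0$, then $\dim\Hom_{H_{m+1}}(\tau_{m+1},\chi_{s_0})\le1$.
\item[(iii)] If $s_0$ is a pole of $L(s,\pi,\wedge^2)$, then $\beta\nu^{s_0/2}$ has a Shalika functional for some even piece $\beta$ of $\pi$.
\item[(iv)] If $\pi=\pi'\times\pi''$ with both factors of Whittaker type, then $\cJ(\pi'')\subset\cJ(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_j(s)$ be the product of the factors of $E(s,\pi)$ with $2k(\beta)+1=j$. Thus $E_j=1$ for even $j$. For $2\le j\le m+1$ we construct a map $v\mapsto v^0$ from $\tau_j$ to $\tau_j^0$ such that
\begin{equation}\label{e:kill}
\Lambda(v^0)=E_j(s)\Lambda(v)
\end{equation}
for $\Lambda=Z_j(s,\cdot)$ and for every $\Lambda\in\Hom_{H_j}(\tau_j,\chi_s)$.

If $j$ is even, choose $u\in H_j\cap U_j$ with $\Theta(u)\ne1$ and put $v^0=(uv-v)/(\Theta(u)-1)$. If $j=2k+1$, let $z=\diag(\varpi I_{2k},1)\in H_j$ and put
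\[
v^0=\prod_{k(\beta)=k}\bigl(1-\omega_\beta(\varpi)q^{-k}z^{-1}\bigr)v.
\]
By \eqref{e:quot} and Theorem~\ref{t:BZ}, $\tau_j/\tau_j^0$ has a filtration whose quotients are the $\nu^{1/2}\beta$ with $k(\beta)=k$. On $\nu^{1/2}\beta$ the element $z$ acts by $\omega_\beta(\varpi)q^{-k}$, so $v^0\in\tau_j^0$. Since $\chi_s(z^{-1})=q^{k-ks}$, we get \eqref{e:kill}.

By \eqref{e:kill} and Lemma~\ref{l:descent}(i) we have $\cJ_{j-1}\subset\cJ_j\subset E_j^{-1}\cJ_{j-1}$, which proves (i). If $E_j(s_0)\ne0$, then \eqref{e:kill} shows that a $\chi_{s_0}$-equivariant form on $\tau_j$ is determined by its restriction to $\tau_j^0$. So (ii) follows from Lemma~\ref{l:descent}(ii) and $\dim\tau_1=1$.

For (iii), take the least $j$ such that $\cJ_j$ has a pole at $s_0$, and let $d$ be the largest order of that pole. Then $\Lambda(v)=\lim_{s\to s_0}(s-s_0)^dZ_j(s,v)$ is a nonzero $\chi_{s_0}$-equivariant form. It kills $\tau_j^0$ by Lemma~\ref{l:descent}(i), so $j$ is odd by \eqref{e:kill}. Restricting $\Lambda$ to the first step of the above filtration on which it is nonzero gives a nonzero element of some $\Hom_{S_{j-1}}(\nu^{1/2}\beta,\chi_{s_0})$. This is a Shalika functional on $\beta\nu^{s_0/2}$.

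For (iv), let $\pi''$ be a representation of $G_l$. The Whittaker function of an element $v''\otimes f$ of $\tau_{l+1}(\pi'')$ is $\nu(g)^{1/2}W_{v''}(g)f(e_lg)$ on $G_l$. The Whittaker function of the image of $v\in\pi$ in $\tau_{l+1}(\pi)$ is $\nu(g)^{-(m-l-1)/2}W_v(g)$. By Proposition~\ref{p:JPSS} these agree for a suitable $v$. Hence $\cJ(\pi'')\subset\cJ_{l+1}\subset\cJ(\pi)$.
\end{proof}

\begin{remark}
The same induction gives absolute convergence for large $\re s$, so the rational functions above do continue the integrals. For real $s$ let $\|v\|_j$ be the integral of $|W_v\chi_s^{-1}|$ over $\cX_j$. It satisfies \eqref{e:rec} with $\Theta$ omitted. Suppose that $\|\cdot\|_{j-1}$ is finite. Since $\overline{hv}=0$ for large $\xi(h)$, so is $\|\cdot\|_j$ when $j$ is even. For $j=2k+1$, the integral $\|v\|_j$ is a finite combination of sums $\sum_d\|\overline{z^dv'}\|_{j-1}\,q^{-kd(s-1)}$ with $v'\in\tau_j$. The vectors $\overline{z^dv'}$ vanish for $d\ll0$. For $d\gg0$ they satisfy the linear recurrence $\overline{z^d(v')^0}=0$, whose coefficients depend only on $\pi$. So the sums converge once $s$ exceeds a bound depending only on $\pi$.
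\end{remark}

\subsection{The functional equation}

Let $w_m\in G_m$ be the antidiagonal permutation matrix. Put
\[
W^*(g)=W(w_m\,{}^tg^{-1}w'),\qquad\hat\Phi(y)=\int_{F^n}\Phi(x)\psi(-x\,{}^ty)\,dx,
\]
with the self-dual measure. The sign in the Fourier transform matters only for odd $m$, where it agrees with that of \cite{JLST}. The map $W\mapsto W^*$ is a bijection from $\cW(\pi,\psi)$ to $\cW(\pi^\iota,\psi^{-1})$. Integrals and $L$-functions for $\pi^\iota$ are formed with $\psi^{-1}$.

The following theorem is that of \cite{Ma14,CM}. We deduce it from Proposition~\ref{p:main}.

\begin{theorem}[Matringe; Cogdell and Matringe]\label{t:FE}
Let $\pi$ be of Whittaker type. There is a unit $\varepsilon(s)$ of $R$ such that, for all $W$ and $\Phi$,
\[
\frac{J(1-s,W^*,\hat\Phi)}{L(1-s,\pi^\iota,\wedge^2)}=\varepsilon(s)\frac{J(s,W,\Phi)}{L(s,\pi,\wedge^2)}.
\]
\end{theorem}

\begin{proof}
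A bilinear form $B$ on $\cW(\pi,\psi)\times\cS(F^n)$ is determined by the linear form $\sigma v\otimes f\mapsto B(W_v,\Phi_f)$ on $\tau_{m+1}$. This linear form is always equivariant under $H_{m+1}\cap U_{m+1}$. The group $H_{m+1}$ is generated by that subgroup, by $S_{2n}$ and, for odd $m$, by the elements \eqref{e:h} which differ from the identity only in $x$ or only in $b$. So the form is $\chi_s$-equivariant if and only if
\begin{equation}\label{e:rules}
\begin{aligned}
B(\bd(g)W,\Phi(\,\cdot\,g))&=|\det g|^{-s}B(W,\Phi),\\
B(\bn(X)W,\Phi)&=\psi(\Tr X)B(W,\Phi),\\
B(\br(x)W,\Phi(\,\cdot+x))&=B(\bc(b)W,\psi(\,\cdot\,b)\Phi)=B(W,\Phi),
\end{aligned}
\end{equation}
where the last line applies only to odd $m$. In particular $J(s,\cdot,\cdot)$ satisfies \eqref{e:rules}.

We have $(hW)^*=h^*W^*$ with $h^*=w'\,{}^th^{-1}w'$, and
\[
\bd(g)^*=\bd({}^tg^{-1}),\quad\bn(X)^*=\bn(-{}^tX),\quad\br(x)^*=\bc(-{}^tx),\quad\bc(b)^*=\br(-{}^tb).
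\]
The Fourier transforms of $\Phi(\,\cdot\,g)$, $\Phi(\,\cdot+x)$ and $\psi(\,\cdot\,b)\Phi$ are
\[
|\det g|^{-1}\hat\Phi(\,\cdot\,{}^tg^{-1}),\qquad\psi(\,\cdot\,{}^tx)\hat\Phi,\qquad\hat\Phi(\,\cdot-{}^tb).
\]
Thus the rules \eqref{e:rules} for $(\pi^\iota,\psi^{-1},1-s)$ show that $(W,\Phi)\mapsto J(1-s,W^*,\hat\Phi)$ satisfies \eqref{e:rules} for $(\pi,\psi,s)$. By Proposition~\ref{p:main}(ii) the two forms are proportional for all but finitely many values of $q^{-s}$. So the stated identity holds for some rational function $\varepsilon$ of $q^{-s}$. As $W$ and $\Phi$ vary, each of the two fractions generates $R$. Hence $\varepsilon$ is a unit.
\end{proof}

\subsection{Poles produced by Shalika functionals}

\begin{theorem}[Jacquet and Rallis {\cite[Theorem 1.1 and Proposition 6.1]{JR}}]\label{t:JR}
An irreducible admissible representation of $G_{2n}$ with a Shalika functional is isomorphic to its contragredient.
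\end{theorem}

We need a partial converse to Proposition~\ref{p:main}(iii). The argument goes back to Anandavardhanan, Kable and Tandon \cite{AKT}; see also \cite{Ma15} and \cite[\S6]{Jo18}.

\begin{lemma}\label{l:pole}
Let $\pi$ be an irreducible representation of Whittaker type of $G_{2n}$ with a Shalika functional. If $E(1,\pi)\ne0$, then $L(s,\pi,\wedge^2)$ has a pole at $s=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:JR} we have $\pi^\iota\simeq\widetilde\pi\simeq\pi$. Let $\lambda\ne0$ be a linear form on $\cW(\pi,\psi^{-1})$ which transforms under $\bn(X)\bd(g)$ by $\psi^{-1}(\Tr X)$. The form $(W,\Phi)\mapsto\lambda(W)\int\Phi$ satisfies \eqref{e:rules} for $\psi^{-1}$ and $s=1$. By Proposition~\ref{p:main}(i) and (ii), $J(1,\cdot,\cdot)$ is defined and is a multiple of this form. Since $\int\hat\Phi=\Phi(0)$, we get $J(1,W^*,\hat\Phi)=0$ whenever $\Phi(0)=0$.

By Theorem~\ref{t:FE}, $J(s,W,\Phi)/L(s,\pi,\wedge^2)$ therefore vanishes at $s=0$ whenever $\Phi(0)=0$. These integrals are the values of $Z_{2n+1}$ on $\tau_{2n+1}^0$, so they span $\cJ_{2n}$, which contains $1$. Hence $1/L(s,\pi,\wedge^2)$ vanishes at $s=0$.
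\end{proof}

The next lemma is the easy, convergent case of \cite[Proposition 5.3]{Ma17}.

\begin{lemma}\label{l:pair}
If $\rho$ is a supercuspidal representation of $G_r$ with exponent $x>r^2$, then $\rho\times\widetilde\rho$ has a Shalika functional.
\end{lemma}

\begin{proof}
Let $\mathrm{ev}:\rho\otimes\widetilde\rho\to\C$ be the canonical pairing. For $\varphi\in\rho\times\widetilde\rho$ put
\[
\lambda(\varphi)=\int_{\mathcal M_r}\mathrm{ev}\bigl(\varphi(w'\bn(X))\bigr)\psi(-\Tr X)\,dX.
\]
Write $w'\bn(X)=\left(\begin{smallmatrix}a_1&*\\0&a_2\end{smallmatrix}\right)\kappa$ with $\kappa\in GL_{2r}(\mathcal O)$. Then $|\det a_2|=|\det a_1|^{-1}$ is the largest absolute value of an $r\times r$ minor of $(I_r\ X)$, so it is at least $\max_{i,j}(1,|X_{ij}|)$. The matrix coefficients of $\rho\nu^{-x}$ are bounded, and $\varphi(\kappa)$ takes finitely many values. So the integrand is $O(|\det a_2|^{-2x-r})$, and the integral converges absolutely.

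Changes of variables give $\lambda(\bn(X)\bd(g)\varphi)=\psi(\Tr X)\lambda(\varphi)$. Finally $\lambda\ne0$, because $X\mapsto\varphi(w'\bn(X))$ can be any locally constant compactly supported function with values in $\rho\otimes\widetilde\rho$.
\end{proof}

\section{Computation of $L$-Functions in General Position}\label{s:gen}

\subsection{Langlands parameters}\label{ss:par}

We view parameters as semisimple representations of $W_F\times SL_2(\C)$, where $W_F$ is the Weil group, and write $[\ell]$ for the irreducible $\ell$-dimensional representation of $SL_2(\C)$. The local Langlands correspondence \cite{HT,He00} respects twists and duals. It matches supercuspidal representations $\rho$ with irreducible representations $\phi_\rho$ of $W_F$, and $\phi_\rho$ is unitary when $\rho$ is. The parameter of $[\rho\nu^{(1-\ell)/2},\dots,\rho\nu^{(\ell-1)/2}]$ is $\phi_\rho\otimes[\ell]$.

For $\pi=\Delta_1\times\dots\times\Delta_t$ put $\phi_\pi=\bigoplus\phi_{\Delta_i}$. If $\pi$ is of Langlands type, this is the parameter of its irreducible quotient. We have $\phi_{\pi^\iota}=\phi_\pi^\vee$ and
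\begin{equation}\label{e:artin}
L(s,\wedge^2\phi_{\pi_u})=\prod_iL(s+2u_i,\wedge^2\phi_{\Delta_i})\prod_{i<j}L(s+u_i+u_j,\phi_{\Delta_i}\otimes\phi_{\Delta_j}).
\end{equation}
For a representation $\eta$ of $W_F$, we have $L(s,\eta\otimes[\ell])=L(s+\frac{\ell-1}2,\eta)$, and the order of the pole of $L(s,\eta)$ at $s_0$ is the dimension of the invariants of $\eta|\cdot|^{s_0}$. We use three consequences.
\begin{enumerate}
\item[(A1)] If $\rho$ and $\rho'$ are supercuspidal, the poles of $L(s,\phi_\rho\otimes\phi_{\rho'})$ are simple, and they are the $s_0$ with $\widetilde\rho\simeq\rho'\nu^{s_0}$. This is Schur's lemma.
\item[(A2)] If $\Delta$ and $\Delta'$ are square integrable, then $L(s,\phi_\Delta\otimes\phi_{\Delta'})$ and $L(s,\wedge^2\phi_\Delta)$ have no poles in $\re s>0$. Indeed, both parameters are unitary on $W_F$.
\item[(A3)] Up to a unit of $R$, the ratio $L(1-s,\phi^\vee)/L(s,\phi)$ does not change when $\phi$ is replaced by its pullback to $W_F$ along $w\mapsto(w,\diag(|w|^{1/2},|w|^{-1/2}))$. Indeed $L(1-s,\eta^\vee)\sim L(s-1,\eta)$, so for $\phi=\eta\otimes[\ell]$ both ratios are $\sim L(s-\frac{\ell+1}2,\eta)/L(s+\frac{\ell-1}2,\eta)$, the second by telescoping.
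\end{enumerate}

\begin{theorem}[Kewat and Raghunathan {\cite[Theorem 1.1]{KR}}; Henniart \cite{He10}]\label{t:KR}
If $\rho$ is supercuspidal, then $L(s,\rho,\wedge^2)=L(s,\wedge^2\phi_\rho)$.
\end{theorem}

For unitary $\rho$ these two papers identify the left and the right side, respectively, with the Langlands--Shahidi factor. The general case follows by twisting.

\subsection{Products of supercuspidal representations}

\begin{definition*}
Let $\pi=\rho_1\times\dots\times\rho_t$ be a representation of $G_m$, where $\rho_i$ is a supercuspidal representation of $G_{r_i}$ with exponent $x_i$. We say that $\pi$ is \emph{in general position} if the $x_i$ are linearly independent over $\mathbb Q$ and $|x_i-x_j|>m^2$ for $i\ne j$.
\end{definition*}

The set of such $(x_1,\dots,x_t)$ has positive measure in $\mathbb R^t$. If $\pi$ is in general position, so is $\pi^\iota$.

\begin{proposition}\label{p:gen}
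If $\pi$ is in general position, then $L(s,\pi,\wedge^2)=L(s,\wedge^2\phi_\pi)$.
\end{proposition}

\begin{proof}
For a nonempty set $I$ of indices, let $\pi_I$ be the product of the $\rho_i$ with $i\in I$. By Theorem~\ref{t:BZ} it is irreducible and independent of the order, and the even pieces of $\pi$ are the $\pi_I$ with $\sum_Ir_i$ even. The factor of $E(s,\pi)$ attached to $\pi_I$ has simple zeros, all on the line
\[
\re s=-2\sum_{i\in I}r_ix_i\Big/\sum_{i\in I}r_i.
\]
These lines are distinct. So $L(s,\pi,\wedge^2)$ has simple poles, by Proposition~\ref{p:main}(i). By (A1), the factors $L(s,\wedge^2\phi_{\rho_i})$ and $L(s,\phi_{\rho_i}\otimes\phi_{\rho_j})$ of $L(s,\wedge^2\phi_\pi)$ have simple poles, on the distinct lines $\re s=-2x_i$ and $\re s=-x_i-x_j$. It is therefore enough to show that the two $L$-functions have the same set of poles.

Let $s_0$ be a pole of $L(s,\pi,\wedge^2)$. By Proposition~\ref{p:main}(iii), some $\pi_I\nu^{s_0/2}$ has a Shalika functional, and it is self-dual by Theorem~\ref{t:JR}. So for each $i\in I$ there is $j\in I$ with $\widetilde\rho_i\simeq\rho_j\nu^{s_0}$, and then $x_i+x_j=-\re s_0$. By linear independence only one set $\{i,j\}$ satisfies this equation. Hence $I=\{i,j\}$. If $i\ne j$, then $s_0$ is a pole of $L(s,\phi_{\rho_i}\otimes\phi_{\rho_j})$ by (A1). If $i=j$, then $\rho_i\nu^{s_0/2}$ is unitary, so $E(1,\rho_i\nu^{s_0/2})\ne0$. By Lemma~\ref{l:pole} and Theorem~\ref{t:KR}, $s_0$ is a pole of $L(s,\rho_i,\wedge^2)=L(s,\wedge^2\phi_{\rho_i})$.

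Conversely, let $s_0$ be a pole of $L(s,\wedge^2\phi_\pi)$. Since the $\rho_i$ may be reordered, Proposition~\ref{p:main}(iv) reduces us to finding $I$ such that $s_0$ is a pole of $L(s,\pi_I,\wedge^2)$. If $s_0$ is a pole of $L(s,\wedge^2\phi_{\rho_i})$, take $I=\{i\}$ and use Theorem~\ref{t:KR}. Otherwise $s_0$ is a pole of some $L(s,\phi_{\rho_i}\otimes\phi_{\rho_j})$ with $x_i>x_j$, and we take $I=\{i,j\}$. By (A1) we have $\pi_I\nu^{s_0/2}\simeq\rho\times\widetilde\rho$, where $\rho=\rho_i\nu^{s_0/2}$ has exponent $x=(x_i-x_j)/2>r_i^2$. This representation has a Shalika functional by Lemma~\ref{l:pair}. The zeros of $E(s,\rho\times\widetilde\rho)$ have real part $0$ or $\pm2x$, so $s=1$ is not among them. Lemma~\ref{l:pole} gives the pole.
\end{proof}

\section{Deformation and the Local Langlands Correspondence}\label{s:def}

For $\pi$ of Whittaker type put
\[
Q(s,\pi)=\frac{L(s,\pi,\wedge^2)}{L(s,\wedge^2\phi_\pi)}\in\C(q^{-s}).
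\]
We must show that $Q(s,\pi)=1$ when $\pi$ is of Langlands type.

\subsection{Deformation of Laurent series}

\begin{lemma}\label{l:def}
Let $\pi=\Delta_1\times\dots\times\Delta_t$, and let $\Omega$ be a subset of positive measure of $\mathbb R^t$ or of $i\mathbb R^t$.
\begin{enumerate}
\item[(i)] If $Q(s,\pi_u)\in R$ for all $u\in\Omega$, then $Q(s,\pi_u)\in R$ for all $u\in\C^t$.
\item[(ii)] If $Q(s,\pi_u)=Q(s,(\pi_u)^\iota)=1$ for all $u\in\Omega$, then $Q(s,\pi_u)\sim Q(1-s,(\pi_u)^\iota)$ for all $u\in\C^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero element of $A$ vanishes only on a null subset of $\Omega$. Hence:
\begin{itemize}
\item[($*$)] given countably many nonzero elements of $A$, there is a point of $\Omega$ at which none of them vanishes.
\end{itemize}

(i) Let $W=(W_u)$ be a polynomial family and $\Phi\in\cS(F^n)$. By Lemma~\ref{l:support}, \eqref{e:top} and \eqref{e:artin},
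\[
\Xi_u(W,\Phi):=\frac{J(s,W_u,\Phi)}{L(s,\wedge^2\phi_{\pi_u})}=\sum_{d\ge d_0}c_d(u)q^{-ds}\qquad\text{with }c_d\in A.
\]
By ($*$) choose $u\in\Omega$ at which no nonzero $c_d$ vanishes. At this point the series lies in $R$, so only finitely many $c_d$ are nonzero. Thus $\Xi_u(W,\Phi)\in R$ for every $u$. By Proposition~\ref{p:fam} the values of $\Xi_u$ generate $Q(s,\pi_u)R$, which proves (i).

(ii) Put
\[
\Xi_u^*(W,\Phi)=\frac{J(1-s,W_u^*,\hat\Phi)}{L(1-s,\wedge^2\phi_{\pi_u}^\vee)}.
\]
The $W_u^*$ form a polynomial family for the representations $(\pi_u)^\iota$. So, by the proof of (i), both $\Xi_u(W,\Phi)$ and $\Xi_u^*(W,\Phi)$ lie in $A[q^{\pm s}]$.

Fix $d\in\mathbb Z$. The bilinear maps $\Xi_u^*$ and $q^{-ds}\Xi_u$ are linearly dependent over $\C$ exactly when all $2\times2$ determinants formed from the coefficients of their values vanish at $u$. These determinants lie in $A$. For each $u\in\Omega$, Theorem~\ref{t:FE} gives a $d$ for which they all vanish at $u$. By ($*$), there must be one $d$ for which they all vanish identically.

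For any $u$, the values of $\Xi_u$ and $\Xi_u^*$ generate the nonzero ideals $Q(s,\pi_u)R$ and $Q(1-s,(\pi_u)^\iota)R$. So $\Xi_u^*$ is a nonzero constant times $q^{-ds}\Xi_u$, and the two ideals are equal.
\end{proof}

\begin{proposition}\label{p:Q}
For every $\pi$ of Whittaker type, $Q(s,\pi)\sim Q(1-s,\pi^\iota)$ and $Q(s,\pi)\in R$.
\end{proposition}

\begin{proof}
For products of supercuspidal representations, the first assertion follows from Proposition~\ref{p:gen} and Lemma~\ref{l:def}(ii). An arbitrary $\pi$ is a quotient of such a product $\pi_c$, obtained by writing out each segment, and $\pi^\iota$ is a quotient of $(\pi_c)^\iota$. By uniqueness of the Whittaker functional, passing to these quotients changes neither the Whittaker functions nor the integrals. Also $\wedge^2\phi_{\pi_c}$ is the pullback of $\wedge^2\phi_\pi$ described in (A3). So the first assertion for $\pi_c$ implies it for $\pi$.

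Now suppose that all the $\Delta_i$ are square integrable. Their derivatives have nonnegative exponents by Theorem~\ref{t:BZ}, so $E(s,\pi)$ has no zeros in $\re s>0$. By Proposition~\ref{p:main}(i), $Q(s,\pi)$ has no poles there. Likewise $Q(1-s,\pi^\iota)$ has no poles in $\re s<1$. By the first assertion $Q(s,\pi)$ has no poles at all, so it lies in $R$. This applies to $\pi_u$ for every $u\in i\mathbb R^t$, and Lemma~\ref{l:def}(i) extends the conclusion to all $u\in\C^t$.
\end{proof}

\subsection{Equality of the two $L$-functions}

We finish with the induction of \cite[\S9]{JPSS}, which is also used in \cite{CP17,Jo18}.

\begin{theorem}\label{t:main}
If $\pi$ is of Langlands type, then $L(s,\pi,\wedge^2)=L(s,\wedge^2\phi_\pi)$.
\end{theorem}

\begin{proof}
Write $\pi=\Delta_1\nu^{u_1}\times\dots\times\Delta_t\nu^{u_t}$, with $\Delta_i$ square integrable and $u_1\ge\dots\ge u_t$. We use induction on $t$. Let $\pi''$ be the product of the last $t-1$ factors. Then $L(s,\wedge^2\phi_{\pi''})\in\cJ(\pi)$. For $t>1$ this follows from the induction hypothesis and Proposition~\ref{p:main}(iv). For $t=1$ it says that $1\in\cJ(\pi)$. Hence $Q(s,\pi)$, which lies in $R$, divides
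\[
\frac{L(s,\wedge^2\phi_{\pi''})}{L(s,\wedge^2\phi_\pi)}=L(s+2u_1,\wedge^2\phi_{\Delta_1})^{-1}\prod_{j>1}L(s+u_1+u_j,\phi_{\Delta_1}\otimes\phi_{\Delta_j})^{-1}.
\]
By (A2), the zeros of $Q(s,\pi)$ lie in $\re s\le-u_1-u_t$.

The representation $\pi^\iota$ is also of Langlands type, with exponents $-u_t\ge\dots\ge-u_1$. By the same argument the zeros of $Q(1-s,\pi^\iota)$ lie in $\re s\ge1-u_1-u_t$. The two half-planes are disjoint, so Proposition~\ref{p:Q} shows that $Q(s,\pi)$ has no zeros. It is therefore a unit of $R$. As it is a quotient of polynomials in $q^{-s}$ with constant term $1$, it equals $1$.
\end{proof}

An irreducible admissible representation has the same $L$-function and the same parameter as the representation of Langlands type of which it is the quotient. So Theorem~\ref{t:main} proves the theorem of the introduction.

\subsection{The explicit formulas}

For a supercuspidal representation $\rho$ of $G_r$, the polynomial $E(s,\rho)$ is $1$ if $r$ is odd and $1-\omega_\rho(\varpi)q^{-rs/2}$ if $r$ is even. A representation with a Shalika functional has trivial central character. So the cuspidal case follows from Proposition~\ref{p:main}(i), (iii) and Lemma~\ref{l:pole}.

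The local Langlands correspondence preserves $L$-functions of pairs. Hence Theorem~\ref{t:main} and \eqref{e:artin} give the general case, and also $L(s,\rho,\Sym^2)=L(s,\Sym^2\phi_\rho)$. The discrete series case then follows from the Clebsch--Gordan decomposition
\[
\wedge^2(\phi_\rho\otimes[\ell])=\bigoplus_{\substack{0\le k<\ell\\ \ell-k\text{ odd}}}\wedge^2\phi_\rho\otimes[2k+1]\ \oplus\bigoplus_{\substack{0\le k<\ell\\ \ell-k\text{ even}}}\Sym^2\phi_\rho\otimes[2k+1].
\]

\begin{thebibliography}{99}

\bibitem{AKT} U. K. Anandavardhanan, A. C. Kable and R. Tandon, \emph{Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2875--2883.

\bibitem{BZ76} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

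\bibitem{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem{CM} J. W. Cogdell and N. Matringe, \emph{The functional equation of the Jacquet--Shalika integral representation of the local exterior-square $L$-function}, Math. Res. Lett. \textbf{22} (2015), 697--717.

\bibitem{CP94} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Exterior square $L$-function for $GL(n)$}, lecture notes, 1994.

\bibitem{CP17} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $GL_n$}, in Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, Birkh\"auser, 2017, 115--173.

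\bibitem{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, Princeton Univ. Press, 2001.

\bibitem{He00} G. Henniart, \emph{Une preuve simple des conjectures de Langlands pour $GL(n)$ sur un corps $p$-adique}, Invent. Math. \textbf{139} (2000), 439--455.

\bibitem{He10} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010), no.~4, 633--673.

\bibitem{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. \textbf{105} (1983), 367--464.

\bibitem{JR} H. Jacquet and S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102} (1996), 65--123.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in Automorphic Forms, Shimura Varieties, and $L$-functions II, Academic Press, 1990, 143--226.

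\bibitem{JLST} D. Jiang, D. Liu, B. Sun and F. Tian, \emph{Local Jacquet--Shalika integrals and modifying factors}, arXiv:2609.05220.

\bibitem{Jo18} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, arXiv preprint, April 2018.

\bibitem{Jo20a} Y. Jo, \emph{Derivatives and exceptional poles of the local exterior square $L$-function for $GL_m$}, Math. Z. \textbf{294} (2020), 1687--1725.

\bibitem{Jo20b} Y. Jo, \emph{Factorization of the local exterior square $L$-function of $GL_m$}, Manuscripta Math. \textbf{162} (2020), 493--536.

\bibitem{Jo23} Y. Jo, \emph{Local exterior square and Asai $L$-functions for $GL(n)$ in odd characteristic}, Pacific J. Math. \textbf{322} (2023), 301--340.

\bibitem{KR} P. K. Kewat and R. Raghunathan, \emph{On the local and global exterior square $L$-functions of $GL_n$}, Math. Res. Lett. \textbf{19} (2012), 785--804.

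\bibitem{Ma09} N. Matringe, \emph{Conjectures about distinction and local Asai $L$-functions}, Int. Math. Res. Not. (2009), no.~9, 1699--1741.

\bibitem{Ma14} N. Matringe, \emph{Linear and Shalika local periods for the mirabolic group, and some consequences}, J. Number Theory \textbf{138} (2014), 1--19.

\bibitem{Ma15} N. Matringe, \emph{On the local Bump--Friedberg $L$-function}, J. Reine Angew. Math. \textbf{709} (2015), 119--170.

\bibitem{Ma17} N. Matringe, \emph{Shalika periods and parabolic induction for $GL(n)$ over a non archimedean local field}, arXiv:1510.06213.

\bibitem{Mo} G. Moss, \emph{Interpolating local constants in families}, arXiv:1403.3914.

\bibitem{Ra} R. Raghunathan, \emph{On the exterior square $\varepsilon$-factors of $GL_n$}, arXiv:2607.04908.

\bibitem{Ro} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc., 1973, 425--430.

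\bibitem{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
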